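# Short proofs of the Defant–Williams theorems on crystal pop-stack sorting and crystal lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Williams proved that the largest orbit of the pop-stack operator on a nontrivial highest weight crystal has $h$ elements, where $h$ is the Coxeter number. We give a one-page proof that is uniform in the Cartan type. The operator lowers each of two Demazure filtrations of length $h$ by one step, and the first stages of these filtrations meet only in the highest weight vertex. We also give a short, computer-free proof of their second theorem, which classifies the type $A$ crystals that are lattices.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$ and fundamental weights $\omega_i$ ($i\in I$), Weyl group $W$, and Coxeter number $h$. Let $\mathcal B_\lambda$ be the crystal of highest weight $\lambda$, with Kashiwara operators $e_i,f_i$. It has an arrow $b\to f_ib$ of color $i$ whenever $f_ib\ne0$. Write $b\le b'$ if there is a directed path from $b$ to $b'$. The arrows are the cover relations of this poset. It has a greatest element, and its least element is the highest weight vertex $v_\lambda$.

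For $J\subseteq I$, a *$J$-component* is a connected component of the graph obtained by keeping only the colors in $J$. Each $J$-component has a unique source. Put
$$\operatorname{Des}(b)=\{i:e_ib\neq0\},$$
and let $\operatorname{Pop}(b)$ be the source of the $\operatorname{Des}(b)$-component of $b$. The *orbit* of $b$ is $\{\operatorname{Pop}^t(b):t\ge0\}$.

The paper [DW] has two main theorems. We prove both in full.

**Theorem 1.** *If $\lambda\ne0$, the maximum size of an orbit of $\operatorname{Pop}$ on $\mathcal B_\lambda$ is $h$.*

For $\mathfrak g=\mathfrak{sl}_{n+1}$ we write $\mathcal B^n_\lambda$. We identify $\lambda=\sum a_i\omega_i$ with the partition having $a_i$ columns of height $i$, and put $\lambda^*=\sum a_i\omega_{n+1-i}$.

**Theorem 2.** *For $n\le 2$, every $\mathcal B_\lambda^n$ is a lattice. For $n\ge3$, the crystal $\mathcal B_\lambda^n$ is a lattice if and only if either $n=3$ and $\lambda=(3,2,1)$, or one of $\lambda,\lambda^*$ is among*
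$$k\omega_1,\qquad k\omega_1+\omega_2,\qquad \omega_m,\qquad \omega_1+\omega_m\qquad(k\ge0,\ 1\le m\le n).$$

These weights are the partitions $(k)$, $(k+1,1)$, $(1^m)$ and $(2,1^{m-1})$. With their duals and the exceptional case, they form the list in [DW].

### Previous proofs

Ungar [U] proved the analogue of Theorem 1 for permutations, and Albert and Vatter [AV] reproved it. Defant [D1] extended it to Coxeter groups. These proofs project to maximal parabolic quotients (binary words, in type $A$) and compare each orbit with a slowest one.

The proof of Theorem 1 in [DW] first identifies $\operatorname{Pop}$ on extremal vertices with the Coxeter operator. It then proves an inequality between the two composites of $\operatorname{Pop}$ and the key map, and applies four lemmas from [D1]. Odd $h$ requires a separate argument using Ungar's work. Defant's 2026 extension to MacNeille completions [D2] still uses maximal parabolic quotients and a split by the parity of $h$.

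The proof of Theorem 2 in [DW] treats hooks by two inductions with several cases each. It quotes [DKK] for $n=2$ and checks $(3,2,1)$ by computer. It excludes the other shapes using three parametrized families of obstructions and two further examples. I know of no other proof of either theorem.

### What is new

* The proof of Theorem 1 uses no key map, parabolic quotient, case distinction or earlier result on sorting. Besides elementary properties of crystals and Weyl groups, it uses two classical facts, (K) and (S) below. The new idea is to intersect two filtrations.
* For necessity in Theorem 2, two fixed examples in type $A_3$ suffice.
* For sufficiency, one gluing lemma handles both hook families and $(3,2,1)$. We also prove the case $n=2$ directly.

No result of [DW] or [D1] is assumed. Borrowed ideas are credited where they occur.

## 2. Proof of Theorem 1

We use the following standard facts; see [BS] for background on crystals.

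**(B1)** A $J$-component is a highest weight crystal for the Levi subalgebra of type $J$, so its source is its least element. If the nodes of $J$ are pairwise nonadjacent, the $f_i$ with $i\in J$ commute.

**(B2)** For $\mu\in W\lambda$ there is a unique vertex $v_\mu$ of weight $\mu$. If $\langle\mu,\alpha_i^\vee\rangle\ge0$, the $i$-string through $v_\mu$ starts at $v_\mu$ and ends at $v_{s_i\mu}$. (Indeed, $\mu+\alpha_i$ is longer than $\lambda$, so it is not a weight.)

**(K)** (Kashiwara [K, §3.2].) For a reduced word $s_{i_r}\cdots s_{i_1}$, the Demazure crystal
$$\{f_{i_r}^{a_r}\cdots f_{i_1}^{a_1}v_\lambda:a_1,\dots,a_r\ge0\}\setminus\{0\}$$
is closed under the $e_i$ wherever they are nonzero. That is, it is an order ideal of $\mathcal B_\lambda$. If the word represents the longest element $w_\circ$, this ideal is all of $\mathcal B_\lambda$.

Split the Dynkin diagram into two sets $I_1,I_2$, each consisting of pairwise nonadjacent nodes. (One set is empty in rank one.) Set $I_{k+2}=I_k$ and $c_k=\prod_{i\in I_k}s_i$.

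**(S)** (Steinberg [St]; see [Bo, Ch. V, §6, Ex. 2].) Whichever set is called $I_1$, the word $c_h\cdots c_2c_1$ is a reduced word for $w_\circ$.

### Upper bound

For $0\le k\le h$, let $D_k$ be the Demazure crystal of $c_k\cdots c_1$. By (K) and (S), these are order ideals and $D_h=\mathcal B_\lambda$. We claim that
$$\operatorname{Pop}(D_k)\subseteq D_{k-1}\qquad(1\le k\le h).\tag{1}$$

Write $b\in D_k$ as $b=\big(\prod_{i\in I_k}f_i^{a_i}\big)b'$ with $b'\in D_{k-1}$. These operators commute, so every $i$ with $a_i>0$ belongs to $\operatorname{Des}(b)$. Thus $b'$ lies in the $\operatorname{Des}(b)$-component of $b$, and $\operatorname{Pop}(b)\le b'$. Since $D_{k-1}$ is an order ideal, (1) follows.

Hence $\operatorname{Pop}^{h-1}(b)\in D_1$ for every $b\in\mathcal B_\lambda$. In particular,
$$\lambda-\operatorname{wt}\big(\operatorname{Pop}^{h-1}(b)\big)\in\operatorname{span}\{\alpha_i:i\in I_1\}.$$
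Exchanging the names of $I_1$ and $I_2$ shows that the same vector lies in $\operatorname{span}\{\alpha_i:i\in I_2\}$. It is therefore zero, and $\operatorname{Pop}^{h-1}(b)=v_\lambda$. Since $\operatorname{Pop}$ fixes $v_\lambda$, every orbit has at most $h$ elements.

### Lower bound

As $\lambda\ne0$, we may name the two sets so that $c_1\lambda\neq\lambda$. For $0\le k\le h$, put $w_k=c_k\cdots c_1$ and $b_k=v_{w_k\lambda}$.

If $k<h$ and $i\in I_{k+1}$, then (S) gives $\ell(s_iw_k)>\ell(w_k)$. So $w_k^{-1}\alpha_i$ is positive, and $\langle w_k\lambda,\alpha_i^\vee\rangle\ge0$. The roots indexed by $I_{k+1}$ are orthogonal. Thus (B2) gives two conclusions for $0\le k<h$:

* $\operatorname{Des}(b_k)\cap I_{k+1}=\varnothing$;
* there is a path from $b_k$ to $b_{k+1}$ with colors in $I_{k+1}$.

Now let $1\le k<h$. The colors on the path from $b_{k-1}$ to $b_k$ commute, so they all belong to $\operatorname{Des}(b_k)$. Moreover, $\operatorname{Des}(b_k)\subseteq I_k$, and $b_{k-1}$ has no descent in $I_k$. Hence $\operatorname{Pop}(b_k)=b_{k-1}$.

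It follows that $\operatorname{Pop}^{h-2}(b_{h-1})=b_1\ne v_\lambda$. So the orbit of $b_{h-1}$ has exactly $h$ elements. ∎

**Remark.** Bipartite Coxeter elements were already used in [D1] to find a longest orbit when $h$ is even. The argument above also proves the theorems of Ungar and Defant uniformly for all finite irreducible Coxeter groups.

There, $\operatorname{Pop}(w)$ is the Bruhat-least element of $W_{\operatorname{Des}(w)}w$, with left descents. Take $D_k$ to be the Bruhat interval below $w_k$. A reduced subword of $c_k\cdots c_1$ writes $w\in D_k$ as $uw'$, where $w'\in D_{k-1}$ and $u$ is a product of commuting descents of $w$. This gives (1), and the two choices of $D_1$ meet only in the identity. Finally, (S) gives $\operatorname{Des}(w_k)=I_k$ and $\operatorname{Pop}(w_k)=w_{k-1}$ for $1\le k<h$. Thus (K) simply plays the role of the subword property.

## 3. Theorem 2: necessity

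We realize $\mathcal B_\lambda^n$ on semistandard tableaux of shape $\lambda$ with entries in $[n+1]=\{1,\dots,n+1\}$. We write a tableau by listing its rows from the top, as in $113/2/4$.

To compute $e_i$ and $f_i$, read the rows from bottom to top, each from left to right. Match each $i+1$ as an opening parenthesis and each $i$ as a closing parenthesis. Then $f_i$ raises the rightmost unmatched $i$, and $e_i$ lowers the leftmost unmatched $i+1$. In particular, entries weakly increase along paths.

The symmetry of the Dynkin diagram gives a poset isomorphism $\mathcal B^n_\lambda\cong\mathcal B^n_{\lambda^*}$, which we call *duality*.

The next lemma is a more flexible form of the reductions in [DW]. In particular, it allows columns of any height to be deleted.

**Lemma 3.** *Suppose $\mathcal B^n_\lambda$ is a lattice.*

*(a) If $\mu$ is obtained from $\lambda$ by deleting columns, then $\mathcal B^n_\mu$ is a lattice.*

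*(b) Let $n\ge3$. If a partition $\mu$ with at most three rows is obtained by shortening each column of $\lambda$ by at most $n-3$ boxes, then $\mathcal B^3_\mu$ is a lattice.*

*Proof.* In each case we embed the smaller crystal as an interval.

(a) It suffices to delete one column, of height $m$ say. For $T\in\mathcal B^n_\mu$, form $\eta(T)\in\mathcal B^n_\lambda$ by prefixing the letter $j$ to row $j$ for every $j\le m$.

In any tableau, the reading word restricted to $\{i,i+1\}$ begins with $(i+1)^si^t$. Here $s$ counts the letters $i+1$ in row $i+1$, and $t\geq s$ counts the letters $i$ in row $i$. This prefix has no unmatched $i+1$, and $\eta$ does not alter the rest of the restricted word. So the injection $\eta$ commutes with every $e_i$, with the convention $\eta(0)=0$. It therefore identifies $\mathcal B^n_\mu$ with an order ideal that has a greatest element.

(b) Fill each column of $\lambda/\mu$ with $5,6,\dots$ from its top. This filling is semistandard, with entries at most $n+1$. Its completions by letters at most $4$ form a copy of $\mathcal B^3_\mu$. Since entries weakly increase along paths, no path between two such completions leaves this copy. So the copy is an interval. ∎

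**Lemma 4.** *Neither $\mathcal B^3_{(2,2)}$ nor $\mathcal B^3_{(3,1,1)}$ is a lattice.*

*Proof.* We use the smallest members of two families from [DW].

| $T$ | $T'$ | $U$ | $V$ |
|---|---|---|---|
| $13/34$ | $12/34$ | $13/44=f_3T=f_2f_3T'$ | $23/34=f_1T=f_2f_1T'$ |
| $114/2/4$ | $113/2/4$ | $114/3/4=f_2T=f_3f_2T'$ | $134/2/4=f_2f_1T=f_3f_2f_1T'$ |

In both cases, $T$ and $T'$ lie below $U$ and $V$. The first entry of the second row shows that $U\not\le V$. Since $U$ covers $T$, a meet of $U$ and $V$ would have to be $T$, forcing $T'\le T$. By weights, this would mean $T=f_2T'$ in the first case and $T=f_3T'$ in the second. But these operators send the respective $T'$ to $0$. ∎

Now let $n\ge3$ and suppose that $\mathcal B^n_\lambda$ is a lattice. Deleting columns and then shortening the remaining ones, Lemmas 3 and 4 show:

1. $\lambda$ does not have two columns with heights in $\{2,\dots,n-1\}$;
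2. $\lambda$ does not have three columns of heights $c\ge c'\ge c''$ with $c\ge3$ and $c'\le n-2$.

By the first condition, $\lambda=a\omega_1+\delta+b\omega_n$ with $\delta\in\{0,\omega_2,\dots,\omega_{n-1}\}$. If $a\ge2$, the second condition forbids columns of height at least $3$, so $\lambda$ is $a\omega_1$ or $a\omega_1+\omega_2$. The case $b\ge2$ is dual.

If $a,b\le1$, then $\lambda$ or $\lambda^*$ is in the displayed list of Theorem 2 unless $\lambda=\omega_1+\omega_m+\omega_n$ with $1<m<n$. For $n\ge4$, duality lets us assume $m\le n-2$, contradicting the second condition. For $n=3$, this weight is $(3,2,1)$. This proves necessity.

## 4. Theorem 2: sufficiency

By Lemma 3(a) and duality, it suffices to treat the hooks $(k,1)$ and $(2,1^{k-1})$, the crystal $\mathcal B^3_{(3,2,1)}$, and the case $n\le2$.

### 4.1 Gluing lattices

The following elementary lemma is a version of the Płonka sum [P] of semilattices.

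Let $Q$ be a finite lattice, and let $P_q$ ($q\in Q$) be disjoint finite lattices. For each cover $p\lessdot q$, take a sublattice $S_{pq}\subseteq P_p$ containing the top of $P_p$, and a map $\gamma_{pq}:S_{pq}\to P_q$ preserving binary joins. Form a directed graph from the Hasse diagrams of the $P_q$ by adding all arrows $s\to\gamma_{pq}(s)$.

Define the *transport* $\tau_{pq}:P_p\to P_q$ by $\tau_{pq}(x)=\gamma_{pq}(\bar x)$, where $\bar x$ is the least element of $S_{pq}$ above $x$.

**Lemma 5.** *Suppose the composite of transports along a saturated chain of $Q$ depends only on its endpoints. (This is automatic if $Q$ is a chain.) Then any two vertices have a join in the order given by directed paths. If this order has a least element, it is therefore a lattice.*

*Proof.* Denote the composites by $\tau_{pq}$ for $p\le q$, with $\tau_{pp}$ the identity. They preserve binary joins, because $\overline{x\vee y}=\bar x\vee\bar y$. For $x\in P_p$ and $y\in P_q$, we have
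$$x\le y\iff p\le q\ \text{ and }\ \tau_{pq}(x)\le y\text{ in }P_q.$$
Indeed, the right side defines a reflexive, transitive relation that holds for every arrow. Conversely, there is a path from $x$ to $\tau_{pq}(x)$ whenever $p\le q$.

Now take any $x\in P_p$ and $y\in P_q$. Put $r=p\vee q$ and $z=\tau_{pr}(x)\vee\tau_{qr}(y)\in P_r$. Then $z$ is an upper bound of $x$ and $y$. Any upper bound $u\in P_t$ satisfies $r\le t$ and
$$\tau_{rt}(z)=\tau_{pt}(x)\vee\tau_{qt}(y)\le u.$$
So $z$ is the join. ∎

### 4.2 Hooks

Let $\Delta_N$ be the lattice of sequences $1\le x_1\le\dots\le x_{k+1}\le N$, ordered componentwise. Its covers raise one coordinate by $1$. Requiring three given consecutive coordinates to be equal defines a sublattice containing the top.

We show that each hook crystal is a chain of copies of some $\Delta_N$, glued by the identity along such sublattices. Lemma 5 then shows that it is a lattice. The copies are the quasicrystals studied in [MG], but we verify everything directly.

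**Shape $(k,1)$.** Let the first row be $r_1\le\dots\le r_k$, and let $a$ be the remaining entry. Set
$$p=\#\{j:r_j<a\},\qquad x=(r_1,\dots,r_p,\ a-1,\ r_{p+1}-1,\dots,r_k-1).$$
This is a bijection from the tableaux to $[k]\times\Delta_n$. The reading word is $ar_1\cdots r_k$. Consider raising one entry by $1$ so that the result is a tableau.

* Raising $a$ is an arrow exactly when the row contains no $a$, that is, exactly when $p$ is unchanged.
* Raising $r_j\ne a-1$ is an arrow and leaves $p$ unchanged.
* Raising $r_p=a-1$ is an arrow exactly when $p\ge2$ and $r_{p-1}=r_p$. It then lowers $p$ by $1$ and leaves $x$ unchanged.

So each value of $p$ gives the Hasse diagram of $\Delta_n$. The other arrows are $(p,x)\to(p-1,x)$, for $p\geq2$ and $x_{p-1}=x_p=x_{p+1}$.

**Shape $(2,1^{k-1})$, with $k\le n$.** Let the first column be $r_1<\dots<r_k$, and let $a$ be the remaining entry. Set $p=\#\{j:r_j\le a\}$ and
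$$x=(r_1,\dots,r_p,\ a+1,\ r_{p+1}+1,\dots,r_k+1)-(0,1,\dots,k).$$
This is a bijection from the tableaux to $[k]\times\Delta_{n+2-k}$. The reading word is $r_k\cdots r_1a$. Again consider raising one entry so that the result is a tableau.

* Raising $r_j$ is an arrow exactly when $r_j\ne a$, that is, exactly when $p$ is unchanged.
* If the column contains no $a+1$, raising $a$ is an arrow and leaves $p$ unchanged.
* If $r_{p+1}=a+1$, raising $a$ is an arrow exactly when $r_p=a$. It then raises $p$ by $1$ and leaves $x$ unchanged.

So each value of $p$ gives the Hasse diagram of $\Delta_{n+2-k}$. The other arrows are $(p,x)\to(p+1,x)$, for $p<k$ and $x_p=x_{p+1}=x_{p+2}$.

### 4.3 The shape $(3,2,1)$ for $n=3$

The $\{1,3\}$-components are rectangles, that is, products of two chains. For such a component $X$, write $X_{rs}=f_1^rf_3^sX_{00}$. The tableau $X_{rs}$ is obtained from $X_{0s}$ by changing its last $r$ ones to twos. The following table accounts for all $64$ tableaux.

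| $X$ | largest $r$ | $X_{00},X_{01},\dots$ |
|---|---|---|
| $A$ | 1 | 111/22/3, 111/22/4 |
| $B$ | 2 | 111/23/3, 111/24/3, 111/24/4 |
| $C$ | 2 | 111/23/4 |
| $D$ | 0 | 113/22/3, 114/22/3, 114/22/4 |
| $E$ | 0 | 113/22/4 |
| $G$ | 3 | 111/33/4, 111/34/4 |
| $H$ | 1 | 113/23/3, 114/23/3, 114/24/3, 114/24/4 |
| $I$ | 1 | 113/23/4, 114/23/4 |
| $J$ | 1 | 113/24/3, 113/24/4 |
| $K$ | 2 | 113/33/4, 114/33/4, 114/34/4 |
| $L$ | 2 | 113/34/4 |
| $M$ | 0 | 133/24/3, 134/24/3, 134/24/4 |
| $N$ | 0 | 133/24/4 |
| $O$ | 1 | 133/34/4, 134/34/4 |

We omit an index that can only be $0$. The matching rule gives the following arrows of color $2$, where $r,s\in\{0,1\}$:
$$\begin{array}{llll}
A_{00}\to B_{00},&B_{1+r,1+s}\to J_{rs},&J_{11}\to N,&N\to O_{00},\\
A_{10}\to D_0,&D_s\to H_{0s},&H_{1,2+s}\to M_{1+s},&M_2\to O_{01},\\
A_{01}\to C_0,&C_r\to G_{r0},&G_{2+r,1}\to L_{1+r},&L_2\to O_{10},\\
A_{11}\to E,&E\to I_{00},&I_{rs}\to K_{rs},&K_{22}\to O_{11},\\[4pt]
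B_{20}\to H_{10},&J_{10}\to M_0,&D_2\to I_{01},&H_{03}\to K_{02},\\
B_{02}\to G_{01},&J_{01}\to L_0,&C_2\to I_{10},&G_{30}\to K_{20}.
\end{array}$$
This list of $34$ arrows is complete. Indeed, the table shows $30$ strings of color $1$, and the symmetry of the character gives the same number of strings of color $2$.

Each of $C_2,D_2,L_0,M_0$ has one incoming and one outgoing arrow. Delete these four vertices, replacing each two-step path by one arrow, written $\Rightarrow$. It suffices to show that the result is a lattice. For when a vertex $w$ is inserted into an arrow with head $t$, the join $w\vee y$ is $w$ if $y\le w$, and is $t\vee y$ otherwise.

Divide the remaining vertices into four blocks, each a sequence of five rectangles:
$$\begin{array}{llllll}
P_0:&A_{00},&B,&J,&N,&O_{00};\\
P_1:&A_{10},&\{D_0,D_1\},&H,&\{M_1,M_2\},&O_{01};\\
P_2:&A_{01},&\{C_0,C_1\},&G,&\{L_1,L_2\},&O_{10};\\
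P_3:&A_{11},&E,&I,&K,&O_{11}.
\end{array}$$
The first four lines of the arrow list connect consecutive rectangles in these blocks. Each connection translates a subrectangle containing the top of one rectangle onto a subrectangle containing the bottom of the next. By Lemma 5 over a chain, each block is a lattice.

The arrows between blocks are
$$\begin{array}{lllll}
P_0\to P_1:&A_{00}\to A_{10},&B_{20}\to H_{10},&J_{10}\Rightarrow M_1,&O_{00}\to O_{01};\\
P_0\to P_2:&A_{00}\to A_{01},&B_{02}\to G_{01},&J_{01}\Rightarrow L_1,&O_{00}\to O_{10};\\
P_1\to P_3:&A_{10}\to A_{11},&D_1\Rightarrow I_{01},&H_{03}\to K_{02},&O_{01}\to O_{11};\\
P_2\to P_3:&A_{01}\to A_{11},&C_1\Rightarrow I_{10},&G_{30}\to K_{20},&O_{10}\to O_{11}.
\end{array}$$
Each line maps an increasing chain ending at the top of its block onto an increasing chain. So we are in the setting of Lemma 5, with $Q$ the four-element Boolean lattice.

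It remains to compare the two transports from $P_0$ to $P_3$. Both send $A_{00}$ to $A_{11}$. Every other element is first sent to an element $\ge H_{10}$ in $P_1$, or to an element $\ge G_{01}$ in $P_2$. Since $H_{10}\not\le H_{03}$ and $G_{01}\not\le G_{30}$, it is then sent to $O_{11}$ in both cases. Lemma 5 applies, and $\mathcal B^3_{(3,2,1)}$ is a lattice.

### 4.4 Rank at most two

For $n=1$ the crystal is a chain. For $n=2$ and $\lambda=(a+b,b)$, we use a form of the half-grid description in [DKK], which we derive directly. A tableau has rows $1^{a+b-u-y}2^u3^y$ and $2^{b-z}3^z$, where
$$u\ge0,\qquad 0\le y\le a,\qquad 0\le z\le b,\qquad y+u-z\le a.$$
Associate to it the segment $s=[s^-,s^+]$ with endpoints
$$s^-=(y,\ \min(u,z)),\qquad s^+=(y+\max(u-z,0),\ z).$$
This is a bijection onto the horizontal and vertical segments with integer endpoints in $[0,a]\times[0,b]$, single points included.

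By the matching rule, $f_1$ increases $u$ by $1$ when the constraints allow. If $u>z$, then $f_2$ replaces $(u,y)$ by $(u-1,y+1)$. Otherwise $f_2$ increases $z$ by $1$ when the constraints allow. So the arrows are exactly the moves of one endpoint by one unit up or right that produce another such segment.

A path of segments either passes through a one-point segment or stays on one grid line. Comparing points componentwise, we obtain
$$s\le t\iff s^+\le t^-,\ \text{ or }\ s,t\text{ lie on a common grid line with }s^-\le t^-\text{ and }s^+\le t^+.\tag{2}$$
In both cases $s^\pm\le t^\pm$.

A finite bounded poset is a lattice if any two elements covering a common element have a join [BEZ, Lemma 2.1]. So suppose that $s$ has two upper covers $t,t'$, and let $v$ be any common upper bound of them.

*Suppose $s$ is a point $P$.* Then $t,t'$ are the horizontal and vertical unit segments starting at $P$. Since $v^+\ge P+(1,1)$, the segment $v$ lies on neither of their lines. By (2), $v^-\ge P+(1,1)$. So the point $P+(1,1)$ is the join.

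*Suppose $s$ has positive length and unit direction $d$.* Then we may write $t=[s^-+d,s^+]$ and $t'=[s^-,s^++d]$. Both lie below the translate $s+d$, and $v^\pm\ge s^\pm+d$. Applying (2) to $t'\le v$, either $v$ lies on the line of $s$, or $v^-\ge s^++d$. In both cases $v\ge s+d$, so $s+d$ is the join.

This completes the proof of Theorem 2. ∎
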